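\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zb}{\overline{\mathcal{Z}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[The depth part of the Kaneko--Zagier conjecture]{A finiteness theorem for the depth part of the Kaneko--Zagier conjecture}
\author{Claude}
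\date{Autonomous unpublished manuscript}

\begin{abstract}
 The Kaneko--Zagier conjecture predicts that, modulo $\zeta(2)$, the symmetric multiple zeta values of depth at most $d+1$ span the same space as the multiple zeta values of depth at most $d$.
 We prove that a counterexample of minimal depth $d$ must have weight at most $d^4$.
 In any bounded depth, the prediction for all weights therefore reduces to finitely many cases.
 We also prove the prediction in every weight and depth modulo products of three multiple zeta values.
 The prediction itself remains open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Multiple zeta values and their depth filtration}
By an \emph{index} we mean a possibly empty tuple $\bs{k}=(k_1,\dots,k_r)$ of positive integers.
It has \emph{weight} $k_1+\dots+k_r$ and \emph{depth} $r$.
When $k_r\ge2$, the associated \emph{multiple zeta value} is
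\[
 \zeta(\bs{k})=\sum_{1\le m_1<\dots<m_r}\frac{1}{m_1^{k_1}\dotsm m_r^{k_r}}.
\]
We put $\zeta(\emptyset)=1$, and extend $\zeta$ to all indices by shuffle regularization with $\zeta(1)=0$; see \cite{IKZ06}.

Let $\mathcal{Z}_k$ be the $\QQ$-span of the multiple zeta values of weight $k$, and form the graded algebra
\[
 \Zb=\bigoplus_{k\ge0}\Zb_k,\qquad \Zb_k=\mathcal{Z}_k/\zeta(2)\mathcal{Z}_{k-2}.
\]
We write $\cD_{k,d}$ for the subspace of $\Zb_k$ spanned by the multiple zeta values of depth at most $d$.
It also contains the regularized values of weight $k$ and depth at most $d$, and we have $\cD_{k,d}\cD_{k',d'}\subset\cD_{k+k',d+d'}$.

\subsection{Symmetric multiple zeta values and their depth filtration}
The \emph{symmetric multiple zeta value} of an index $\bs{k}=(k_1,\dots,k_r)$ is
\[
 \zeta_S(\bs{k})=\sum_{i=0}^{r}(-1)^{k_{i+1}+\dots+k_r}\zeta(k_1,\dots,k_i)\zeta(k_r,\dots,k_{i+1})\in\Zb.
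\]
Harmonic regularization gives the same element of $\Zb$ (\cite{KZ}).
Kaneko and Zagier~\cite{KZ} conjectured that $\zeta_{\mathcal{A}}(\bs{k})\mapsto\zeta_S(\bs{k})$ defines an isomorphism from the algebra of finite multiple zeta values $\zeta_{\mathcal{A}}(\bs{k})$ onto $\Zb$, and that this isomorphism shifts the depth filtration by exactly one.

Part of this conjecture is a comparison between $\zeta$ and $\zeta_S$ alone.
For sums of fixed weight and depth, Hirose, Murahara, and Saito~\cite{HMS} made such a comparison by means of generating functions.
For the spaces spanned by all values, the following is known:

\begin{thm}[Yasuda~\cite{Yas16}]\label{thm:Yasuda}
 The symmetric multiple zeta values of weight $k$ span $\Zb_k$.
\end{thm}

Let $\cS_{k,d}$ be the subspace of $\Zb_k$ spanned by the symmetric multiple zeta values of depth at most $d+1$.
The depth part of the Kaneko--Zagier conjecture is the following refinement of Theorem~\ref{thm:Yasuda}:

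\begin{conj}[Kaneko and Zagier~\cite{KZ}; see also {\cite[Conjecture~1.5]{Sek26}}]\label{conj:depth}
 We have $\cS_{k,d}=\cD_{k,d}$ for all positive integers $k$ and $d$.
\end{conj}

Seki~\cite{Sek26} recently showed that the rest of the Kaneko--Zagier conjecture follows from the standard linear independence conjectures, and pointed out that Conjecture~\ref{conj:depth} is what remains.
The inclusion $\cS_{k,d}\subset\cD_{k,d}$ is known (\cite{KZ}, \cite{Jar16}), and the cases $d\le2$ follow from the computations of Kina~\cite{Kin26} and of Bachmann and Risan~\cite{BR26}.

The difficulty lies in products.
The proofs of Theorem~\ref{thm:Yasuda} in \cite{Yas16} and \cite{Kin26} first work modulo products and then appeal to the harmonic product of symmetric multiple zeta values.
This gives only
\[
 \cS_{k,d}\cS_{k',d'}\subset\cS_{k+k',d+d'+1},
\]
so every multiplication costs one unit of depth.

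\subsection{Restatement of the conjecture in terms of the depth-graded algebra}
Put
\[
 \cG=\bigoplus_{k,d\ge0}\cG_{k,d},\qquad \cG_{k,d}=\cD_{k,d}/\cD_{k,d-1}.
\]
This is a commutative bigraded $\QQ$-algebra whose part of depth $0$ is $\cG_{0,0}=\QQ$.
Let $\fm$ be the ideal spanned by the elements of positive depth.
For $k,d\ge1$, let $\cW_{k,d}$ be the image of $\cS_{k,d}$ in $\cG_{k,d}$, and put $\cW=\bigoplus_{k,d\ge1}\cW_{k,d}$.
Since the image of $\cS_{k,d}\cap\cD_{k,r}$ in $\cG_{k,r}$ contains $\cW_{k,r}$ for $r\le d$, we have
\begin{equation}\label{eq:codim}
 \dim\cG_{k,d}/\cW_{k,d}\le\dim\cD_{k,d}/\cS_{k,d}\le\sum_{r=1}^{d}\dim\cG_{k,r}/\cW_{k,r}.
\end{equation}
Thus Conjecture~\ref{conj:depth} says that $\cW=\fm$.

\subsection{Main theorem}
\begin{thm}[Main theorem; Theorem~\ref{thm:main}]\label{thm:main_intro}
 The following statements hold.
 \begin{enumerate}
  \item Let $d$ be a positive integer and let $\cJ$ be a bigraded ideal of $\cG$.
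   If
   \[
    \cG_{k,r}=\cW_{k,r}+\cJ_{k,r}
   \]
   whenever $1\le r\le d$ and $k\le r^4$, then this equality holds for $1\le r\le d$ and all $k$.
  \item We have $\fm=\cW+\fm^3$.
 \end{enumerate}
\end{thm}

\begin{rem}
 We do not prove Conjecture~\ref{conj:depth}.
 In particular, we have not checked the finitely many cases to which part (1) reduces it in a given depth.
\end{rem}

\begin{rem}
 The proof uses only the regularized double shuffle relations and the associator relation \eqref{eq:Drinfeld} below.
 The theorem and its corollaries therefore also hold for motivic multiple zeta values.
\end{rem}

The proof studies a linear functional $u$ that annihilates $\cW$.
It starts from an identity (Proposition~\ref{prop:identity}) that involves symmetric multiple zeta values of all smaller depths.
We isolate a single depth in this identity.
The terms of larger depth are removed by looking at high powers of one variable, and those of smaller depth cancel in a free Lie algebra.
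The term that is left splits further under an Adams operation on cyclic words.
The result (Proposition~\ref{prop:key}) strongly restricts the values of $u$ on products.

\subsection{Corollaries of our main theorem}
\begin{cor}\label{cor:finite}
 If $\cS_{k,r}=\cD_{k,r}$ whenever $1\le r\le d$ and $k\le r^4$, then $\cS_{k,d}=\cD_{k,d}$ for all $k$.
\end{cor}

\begin{proof}
 Take $\cJ=0$ in Theorem~\ref{thm:main_intro}~(1) and use \eqref{eq:codim}.
\end{proof}

\begin{cor}\label{cor:triple}
 For all positive integers $k$ and $d$, we have
 \[
  \cD_{k,d}=\cS_{k,d}+\sum_{\substack{k_1+k_2+k_3=k\\d_1+d_2+d_3=d\\k_i,d_i\ge1}}\cD_{k_1,d_1}\cD_{k_2,d_2}\cD_{k_3,d_3}.
 \]
\end{cor}

\begin{proof}
 By Theorem~\ref{thm:main_intro}~(2), the equality holds modulo $\cD_{k,d-1}$.
 Now use induction on $d$.
\end{proof}

\begin{cor}\label{cor:codim}
 For each fixed $d$, we have $\dim\cD_{k,d}/\cS_{k,d}=O(k^{d-4})$ as $k\to\infty$.
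\end{cor}

\begin{proof}
 Let $\cJ$ be the ideal generated by the spaces $\fm^3\cap\cG_{k,r}$ with $r\le d$ and $k\le r^4$.
 The two parts of Theorem~\ref{thm:main_intro} together give $\cG_{k,r}=\cW_{k,r}+\cJ_{k,r}$ for $1\le r\le d$ and all $k$.
 The ideal $\cJ$ has finitely many generators, all of depth at least $3$.
 Since $\dim\cG_{k,s}\le k^{s-1}$ for $k\ge1$ and $s\ge0$, the corollary follows from \eqref{eq:codim}.
\end{proof}

\section{Generating functions for symmetric multiple zeta values}
\subsection{Generating functions with coefficients in $\Zb$}
To a power series $Y$ in noncommuting variables $e_0$ and $e_1$ we attach, for each $r\ge0$, the commutative series
\[
 Y(x_0,\dots,x_r)=\sum_{a_0,\dots,a_r\ge0}Y[e_0^{a_0}e_1e_0^{a_1}\dotsm e_1e_0^{a_r}]\,x_0^{a_0}\dotsm x_r^{a_r},
\]
where $Y[w]$ is the coefficient of the word $w$.
Multiplication then takes the form
\[
 (YY')(x_0,\dots,x_r)=\sum_{i=0}^{r}Y(x_0,\dots,x_i)Y'(x_i,\dots,x_r).
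\]
All identities below are to be read weight by weight, so that they are identities between polynomials or rational functions.
We call a function \emph{translation invariant} if it is unchanged when the same quantity is added to all of its variables.

Let $\Phi\in\Zb\langle\!\langle e_0,e_1\rangle\!\rangle$ be the group-like series with $\Phi[e_0]=0$ and
\[
 \Phi[e_1e_0^{k_1-1}\dotsm e_1e_0^{k_r-1}]=\zeta(k_1,\dots,k_r).
\]
We have
\begin{align*}
 \Phi(x_0,\dots,x_r)&=\sum_{k_1,\dots,k_r\ge1}\zeta(k_1,\dots,k_r)\prod_{i=1}^{r}(x_i-x_0)^{k_i-1},\\
 \Phi^{-1}(x_0,\dots,x_r)&=(-1)^r\Phi(-x_r,\dots,-x_0).
\end{align*}
Put $F=\Phi e_1\Phi^{-1}$.
The functions attached to $F$ are translation invariant, and
\begin{equation}\label{eq:F_zetaS}
 F(t,x_1,\dots,x_r,t)=\sum_{k_1,\dots,k_r\ge1}\zeta_S(k_1,\dots,k_r)\prod_{i=1}^{r}(x_i-t)^{k_i-1}.
\end{equation}

The reduction $\varphi$ of the Knizhnik--Zamolodchikov associator modulo $\zeta(2)$ satisfies
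\[
 e_0+\varphi(e_0,e_1)^{-1}e_1\varphi(e_0,e_1)+\varphi(e_0,e_\infty)^{-1}e_\infty\varphi(e_0,e_\infty)=0,
\]
where $e_\infty=-e_0-e_1$.
This is the part of the hexagon relation that has first order in $\pi i$; see Drinfeld~\cite[(5.14)]{Dri91}.
The anti-automorphism $e_0\mapsto e_0$, $e_1\mapsto-e_1$ sends $\varphi$ to $\Phi$, and so
\begin{equation}\label{eq:Drinfeld}
 e_0-F=\Psi(e_0-e_1)\Psi^{-1},
\end{equation}
where $\Psi$ is the image of $\varphi(e_0,e_\infty)$.

The next lemma is a form of the known depth reduction for symmetric multiple zeta values.
The idea of deriving such a reduction from associator relations is due to Jarossay~\cite{Jar16}.

\begin{lem}\label{lem:reduction}
 If $r\ge1$ and $x_0=x_{r+1}=t$, then
 \[
  \sum_{m=1}^{r+1}\ \sum_{0=i_0<\dots<i_m=r+1}\frac{\prod_{l=1}^{m}F(x_{i_{l-1}},\dots,x_{i_l})}{\prod_{l=1}^{m-1}(x_{i_l}-t)}=\prod_{i=1}^{r}\frac{1}{x_i-t}.
 \]
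\end{lem}

\begin{proof}
 By \eqref{eq:Drinfeld}, we have $(z-e_0+F)^{-1}=\Psi(z-e_0+e_1)^{-1}\Psi^{-1}$ as power series in $z^{-1}$.
 Evaluating at independent variables $(x_0,\dots,x_{r+1})$ gives
 \begin{multline*}
  \sum_{m=1}^{r+1}(-1)^m\sum_{0=i_0<\dots<i_m=r+1}\frac{\prod_{l=1}^{m}F(x_{i_{l-1}},\dots,x_{i_l})}{\prod_{l=0}^{m}(z-x_{i_l})}\\
  =\sum_{0\le a\le b\le r+1}(-1)^{b-a}\frac{\Psi(x_0,\dots,x_a)\Psi^{-1}(x_b,\dots,x_{r+1})}{\prod_{i=a}^{b}(z-x_i)}.
 \end{multline*}
 Set $x_0=x_{r+1}=t$, multiply by $-(z-t)^2$, and set $z=t$.
 On the right only the term $(a,b)=(0,r+1)$ survives, and we obtain the lemma.
\end{proof}

\subsection{Generating functions with coefficients in $\cG$}
The coefficients of $\Phi(x_0,\dots,x_r)$ have depth at most $r$.
\emph{From now on we replace them by their classes in the depth $r$ part of $\cG$.}
Thus $\Phi$ is now a group-like element of $\cG\langle\!\langle e_0,e_1\rangle\!\rangle$.

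\begin{defn}
 We put $F=\Phi e_1\Phi^{-1}$ and $K=\Phi^{-1}e_0\Phi$ in $\cG\langle\!\langle e_0,e_1\rangle\!\rangle$, and
 \[
  Q(t;x_0,\dots,x_d)=\sum_{i=0}^{d}\frac{F(t,x_0,\dots,x_i)F(x_i,\dots,x_d,t)}{x_i-t}
 \]
 for $d\ge0$.
 In particular, $Q(t;x_0)=1/(x_0-t)$.
\end{defn}

\begin{rem}
 The series $K$ is the depth-graded version of the series $\mathfrak{A}_2$ that Kina~\cite{Kin26} used to reprove Theorem~\ref{thm:Yasuda}.
 Its coefficients come from the multitangent functions of Bouillot~\cite{Bou14}.
\end{rem}

\begin{prop}\label{prop:Q}
 Let $d\ge1$.
 \begin{enumerate}
  \item We have $F(t,x_1,\dots,x_d,t)=0$.
  \item The weight $k$ part of $Q(t;x_0,\dots,x_d)$ is a translation invariant polynomial whose coefficients span $\cW_{k,d}$.
 \end{enumerate}
\end{prop}

\begin{proof}
 In Lemma~\ref{lem:reduction}, the right-hand side has weight $0$, and the $m$th term on the left has coefficients of depth at most $r+1-m$.
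 The term $m=1$ is the series \eqref{eq:F_zetaS}.
 Its coefficients therefore have depth at most $r-1$, which proves (1).
 In positive weight and modulo depth $r-2$, it is the negative of the term $m=2$.
 Taking $r=d+1$ proves (2).
\end{proof}

Bold letters will also denote finite sequences of variables.
We write $\ell(\bs{x})$ for the length of $\bs{x}$, $\overleftarrow{\bs{x}}$ for its reversal, and $\bs{x}\sha\bs{y}$ for the multiset of shuffles of $\bs{x}$ and $\bs{y}$.
By the regularization theorem of \cite{IKZ06}, the shuffle and harmonic regularizations agree modulo lower depth.
The harmonic product formula therefore gives
\begin{equation}\label{eq:harmonic}
 \Phi(t,\bs{x})\Phi(t,\bs{y})=\sum_{\bs{z}\in\bs{x}\sha\bs{y}}\Phi(t,\bs{z}).
\end{equation}
This lets us move any variable other than the first to the last position:
\begin{equation}\label{eq:move}
 \Phi(t,\bs{a},y,\bs{b})=\sum_{\bs{b}=(\bs{b}',\bs{b}'')}(-1)^{\ell(\bs{b}')}\sum_{\bs{c}\in\bs{a}\sha\overleftarrow{\bs{b}'}}\Phi(t,\bs{c},y)\Phi(t,\bs{b}'').
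\end{equation}
Indeed, expand the right-hand side by \eqref{eq:harmonic} and collect the terms in which $y$ is followed by a given final segment of $\bs{b}$.
By the antipode identity for the shuffle product, they cancel unless this segment is all of $\bs{b}$.

Finally, the relation $\Phi K=e_0\Phi$ shows that, for $j\ge1$,
\begin{equation}\label{eq:K}
 K(x_0,\dots,x_j)=(x_0-x_j)\Phi(x_0,\dots,x_j)-\sum_{0<i<j}\Phi(x_0,\dots,x_i)K(x_i,\dots,x_j).
\end{equation}

\subsection{An identity relating $K$ and $Q$}
The important feature of the following identity is that its right-hand side does not involve $x_0$.

\begin{prop}\label{prop:identity}
 For $d\ge1$, we have
 \begin{multline*}
  (x_0-t)Q(t;x_0,\dots,x_d)\\
  +\sum_{j=1}^{d}\bigl(K(x_0,\dots,x_j)-K(x_0,\dots,x_{j-1},t)\bigr)Q(t;x_j,\dots,x_d)
  =\Phi^{-1}(x_1,\dots,x_d,t).
 \end{multline*}
\end{prop}

\begin{proof}
 For $n\ge0$, put
 \[
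  N(x_0,\dots,x_n)=\sum_{l=0}^{n}\frac{\Phi^{-1}(x_0,\dots,x_l)F(x_l,\dots,x_n,t)}{x_l-t}.
 \]
 Expanding the first factor $F=\Phi e_1\Phi^{-1}$ in the definition of $Q$ gives
 \[
  Q(t;x_0,\dots,x_n)=\sum_{j=0}^{n}\Phi(t,x_0,\dots,x_{j-1})N(x_j,\dots,x_n).
 \]
 Proposition~\ref{prop:Q}~(1) says that $\bs{x}\mapsto\Phi(t,\bs{x})$ and $\bs{x}\mapsto\Phi^{-1}(\bs{x},t)$ are mutually inverse for the convolution given by cutting $\bs{x}$ into two pieces.
 Hence
 \begin{equation}\label{eq:N}
  N(x_0,\dots,x_n)=\sum_{j=0}^{n}\Phi^{-1}(x_0,\dots,x_{j-1},t)Q(t;x_j,\dots,x_n).
 \end{equation}

 Let $K'=K-t$, so that $K'\Phi^{-1}=\Phi^{-1}\cdot(e_0-t)$.
 We compute
 \[
  R=\sum_{i=0}^{d}K'(x_0,\dots,x_i)N(x_i,\dots,x_d)
 \]
 in two ways.
 The definition of $N$ and the relation $\Phi^{-1}F=e_1\Phi^{-1}$ give
 \[
  R=\sum_{l=0}^{d}\Phi^{-1}(x_0,\dots,x_l)F(x_l,\dots,x_d,t)=\Phi^{-1}(x_1,\dots,x_d,t).
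 \]
 If we substitute \eqref{eq:N} instead, then the coefficient of $Q(t;x_j,\dots,x_d)$ in $R$ is
 \[
  K'(x_0,\dots,x_j)+\sum_{i=0}^{j-1}K'(x_0,\dots,x_i)\Phi^{-1}(x_i,\dots,x_{j-1},t).
 \]
 For $j=0$ this is $x_0-t$.
 For $j\ge1$ it is $K(x_0,\dots,x_j)-K(x_0,\dots,x_{j-1},t)$, because $(K'\Phi^{-1})(x_0,\dots,x_{j-1},t)=0$.
\end{proof}

\section{Cyclic sums of the generating functions}
The function $Q$ gives rise to Lie elements in two different free Lie algebras.
One comes from the harmonic product and the other from the shuffle product.
Each yields one lemma on cyclic sums of $Q$.

\subsection{Lie elements arising from the harmonic product}
Let $Z$ be a finite set of at least two variables, and take a noncommuting symbol $X_z$ for each $z\in Z$.
For a sequence $\bs{c}=(c_1,\dots,c_n)$ in $Z$, we write
\[
 X_{\bs{c}}=X_{c_1}\dotsm X_{c_n},\qquad \ad(\bs{c})Y=[X_{c_1},[X_{c_2},\dots,[X_{c_n},Y]\dots]].
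\]
Let $\tr$ be the projection from words to cyclic words.
If $H$ is a linear combination of cyclic words containing each $X_z$ exactly once, and if $y\in Z$, then there is a unique linear combination $\partial_yH$ of words with $H=\tr(X_y\,\partial_yH)$.
We have
\begin{equation}\label{eq:rotation}
 \sum_{y\in Z}[X_y,\partial_yH]=0,
\end{equation}
because both $\sum_yX_y\,\partial_yH$ and $\sum_y(\partial_yH)X_y$ are obtained from $H$ by summing over all rotations.

For $t\in Z$, define
\[
 Q_t^Z=\sum_{\bs{x}}Q(t;\bs{x})X_{\bs{x}},\qquad H_t^Z=\tr(X_tQ_t^Z),
\]
where $\bs{x}$ runs over the orderings of $Z\setminus\{t\}$.
Let $\phi$ be any function of one variable.
If $(z_0,\dots,z_n)$ is an ordering of $Z$, then the coefficient of $\tr(X_{z_0}\dotsm X_{z_n})$ in $\sum_{t\in Z}\phi(t)H_t^Z$ is
\begin{equation}\label{eq:cyclic}
 \sum_{a=0}^{n}\phi(z_a)Q(z_a;z_{a+1},\dots,z_{a-1})
 =\sum_{a<b}\frac{\phi(z_a)-\phi(z_b)}{z_b-z_a}F(z_a,\dots,z_b)F(z_b,\dots,z_a),
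\end{equation}
where the subscripts increase cyclically.
In particular, $\sum_{t\in Z}H_t^Z=0$.

\begin{lem}\label{lem:cancel}
 Let $\phi$ be a function of one variable with coefficients in $\cG$, possibly depending on variables outside $Z$.
 For $y\in Z$, put
 \[
  L_y=\sum_{(\bs{c},t)}\bigl(\phi(y)-\phi(t)\bigr)Q(t;y,\bs{c})\ad(\bs{c})X_t,
 \]
 where $(\bs{c},t)$ runs over the orderings of $Z\setminus\{y\}$.
 Then
 \[
  L_y=-\partial_y\sum_{t\in Z}\phi(t)H_t^Z\qquad\text{and}\qquad\sum_{y\in Z}[X_y,L_y]=0.
 \]
\end{lem}

\begin{proof}
 For $z\in Z$, put $P_z=\sum_{\bs{x}}\Phi(z,\bs{x})X_{\bs{x}}$, where $\bs{x}$ runs over all finite sequences in $Z$.
 This series is group-like by \eqref{eq:harmonic}, and its inverse is $\sum_{\bs{x}}\Phi^{-1}(\bs{x},z)X_{\bs{x}}$ by Proposition~\ref{prop:Q}~(1).
 The coefficient of $X_{\bs{x}}$ in $P_tP_z^{-1}$ is therefore $F(t,\bs{x},z)$.
 It follows that $Q_t^Z$ is a multihomogeneous component of the Lie series
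 \[
  \sum_{z\in Z\setminus\{t\}}\frac{P_tP_z^{-1}X_zP_zP_t^{-1}}{z-t},
 \]
 and so is a Lie element.

 A multilinear Lie element is determined by its words beginning with a given letter.
 Hence, for $y\ne t$,
 \[
  Q_t^Z=\sum_{\bs{c}=(c_1,\dots,c_n)}Q(t;y,\bs{c})[\dots[[X_y,X_{c_1}],X_{c_2}],\dots,X_{c_n}],
 \]
 where $\bs{c}$ runs over the orderings of $Z\setminus\{y,t\}$.
 Repeated use of $\tr([U,V]Y)=\tr(U[V,Y])$ now gives
 \[
  \partial_yH_t^Z=\sum_{\bs{c}}Q(t;y,\bs{c})\ad(\bs{c})X_t.
 \]
 Thus $L_y=\partial_y\sum_{t\in Z}(\phi(y)-\phi(t))H_t^Z$, and the first identity follows from $\sum_tH_t^Z=0$.
 The second follows from the first and \eqref{eq:rotation}.
\end{proof}

\subsection{Lie elements arising from the shuffle product}
By a \emph{functional} of weight $k$ and depth $d$ we mean a $\QQ$-linear map $\cG\to\QQ$ that vanishes on $\cG_{k',d'}$ unless $(k',d')=(k,d)$.
Functionals are applied to generating functions coefficientwise.

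\begin{lem}\label{lem:q}
 There is a Lie series $q\in\cG\langle\!\langle e_0,e_1\rangle\!\rangle$ such that $Q(t;\bs{x})=q(t,\bs{x},t)$ whenever $\ell(\bs{x})\ge2$.
\end{lem}

\begin{proof}
 Every word in the Lie series $F-e_1$ contains $e_1$ at least twice, and $(F-e_1)(x_0,\dots,x_r)$ is divisible by $x_0-x_r$ by Proposition~\ref{prop:Q}~(1).
 Hence $F=e_1+[e_0,h]$ for a series $h$ all of whose words contain $e_1$.

 Let $\Delta$ be the coproduct for which $e_0$ and $e_1$ are primitive.
 Then $\Delta h-h\otimes1-1\otimes h$ commutes with $\Delta e_0$.
 On tensors of degrees $(a,b)$ in $e_1$, the commutator with $\Delta e_0$ is multiplication by $(x_0-x_a)+(x_0'-x_b')$, which is injective unless $a=b=0$.
 Therefore $h$ is a Lie series.

 Substituting $F=e_1+[e_0,h]$ in the definition of $Q$, we find that $Q(t;\bs{x})$ is the value of $[e_1,h]+[e_0,h]h$ at $(t,\bs{x},t)$ if $\ell(\bs{x})\ge2$.
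 Since $[e_0,h^2](t,\bs{x},t)=0$, we may take $q=[e_1,h]+\frac12[[e_0,h],h]$.
\end{proof}

The next lemma rests on the Poincar\'e--Birkhoff--Witt decomposition of the space of cyclic words, which was used for a different purpose in \cite{AKKN20}.

\begin{lem}\label{lem:separate}
 Let $r\ge1$, let $Z$ be a set of $r+2$ variables, and let $v_0,\dots,v_N$ be functionals of depth $r$ and arbitrary weights.
 If
 \[
  \sum_{n=0}^{N}\sum_{t\in Z}t^nv_n(H_t^Z)=0,
 \]
 then $\sum_{t\in Z}t^mv_n(H_t^Z)=0$ whenever $0\le m\le n\le N$.
\end{lem}

\begin{proof}
 Put $T=\QQ\langle e_0,e_1\rangle$.
 An element $Y\in T$ of degree $r+2$ in $e_1$ lies in the span $[T,T]$ of the commutators if and only if the sum of $Y(z_0,\dots,z_{r+1},z_0)$ over the cyclic permutations of $(z_0,\dots,z_{r+1})$ vanishes.
 Let $q_n\in T$ be the Lie polynomial obtained by applying $v_n$ to the part of $q$ of degree $r+2$ in $e_1$.
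 By Lemma~\ref{lem:q} and the left-hand side of \eqref{eq:cyclic}, the hypothesis says that
 \[
  \sum_{n=0}^{N}e_0^nq_n\in[T,T].
 \]

 Let $\psi\colon T\to T$ be $\Delta$ followed by multiplication.
 It commutes with $\ad e_0$ and $\ad e_1$, and so preserves $[T,T]=[e_0,T]+[e_1,T]$.
 Since $q_n$ is a Lie polynomial,
 \[
  \psi(e_0^nq_n)=\sum_{a=0}^{n}\binom{n}{a}(e_0^aq_ne_0^{n-a}+e_0^nq_n)\equiv2^{n+1}e_0^nq_n\pmod{[T,T]}.
 \]
 The eigenvalues $2^{n+1}$ are distinct, so each $e_0^nq_n$ lies in $[T,T]$.
 In other words, $\sum_tt^nv_n(H_t^Z)=0$ for each $n$.
 Translation invariance of $Q$ then gives $\sum_t(t+c)^nv_n(H_t^Z)=0$ for all $c$, and we compare the coefficients of the powers of $c$.
\end{proof}

\section{Functionals annihilating the symmetric multiple zeta values}
\subsection{Primitive functionals}
A functional of positive depth is called \emph{primitive} if it annihilates $\fm^2$.
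The computations in this subsection take place modulo products, and are close to those of Yasuda~\cite{Yas16} and Kina~\cite{Kin26}.

\begin{lem}\label{lem:primitive}
 Let $v$ be a nonzero primitive functional of depth $r$, and put $f=v(\Phi(x_0,\dots,x_r))$.
 Let $f^{\mathrm{top}}(x_1,\dots,x_r)$ be the leading coefficient of the nonzero polynomial $f$ with respect to $x_0$.
 \begin{enumerate}
  \item We have $f(x_0,\dots,x_r)=f(x_1,\dots,x_r,x_0)=(-1)^{r-1}f(x_r,\dots,x_0)$.
  \item If $f^{\mathrm{top}}$ does not depend on $x_r$, then $r=1$ and $f=c(x_1-x_0)^m$ with $c\ne0$ and $m\ge2$ even.
 \end{enumerate}
\end{lem}

\begin{proof}
 Since $v(\Phi^{-1}(x_0,\dots,x_r))=-f$, we have
 \begin{equation}\label{eq:vF}
  v(F(s,\bs{x},t))=f(s,\bs{x})-f(\bs{x},t)
 \end{equation}
 when $\ell(\bs{x})=r$.
 Cyclic invariance thus follows from Proposition~\ref{prop:Q}~(1).
 Applying $v$ to \eqref{eq:move} gives
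 \begin{equation}\label{eq:move_primitive}
  f(x_0,\bs{a},y,\bs{b})=(-1)^{\ell(\bs{b})}\sum_{\bs{c}\in\bs{a}\sha\overleftarrow{\bs{b}}}f(x_0,\bs{c},y).
 \end{equation}
 The case $\bs{a}=\emptyset$, combined with cyclic invariance, completes the proof of (1).

 If $f^{\mathrm{top}}$ does not depend on its last variable, then \eqref{eq:move_primitive} shows that it is a constant.
 If $r\ge2$, then \eqref{eq:harmonic} for $\bs{x}=(x_1)$ and $\bs{y}=(x_2,\dots,x_r)$ gives $rf^{\mathrm{top}}=0$, which is impossible.
 Hence $r=1$, and (2) follows because $\zeta(1)$ and the even zeta values vanish in $\Zb$.
\end{proof}

\begin{lem}\label{lem:second_moment}
 Let $v$ be a primitive functional of depth $r$, and let $Z$ be a set of $r+2$ variables.
 If $\sum_{t\in Z}t^2v(H_t^Z)=0$, then $v=0$.
 In particular, no nonzero primitive functional annihilates $\cW$.
\end{lem}

\begin{proof}
 Suppose that $v\ne0$, and keep the notation of Lemma~\ref{lem:primitive}.
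 Write $Z=\{z_a\mid a\in\mathbb{Z}/(r+2)\mathbb{Z}\}$ and $f_a=f(z_{a+1},\dots,z_{a-1})$.
 Apply $v$ to \eqref{eq:cyclic} with $\phi(t)=t^2$.
 Only the pairs of cyclically adjacent subscripts contribute, and \eqref{eq:vF} gives
 \begin{equation}\label{eq:second_moment}
  0=\sum_a(z_a+z_{a+1})(f_a-f_{a+1})=\sum_a(z_{a+1}-z_{a-1})f_a.
 \end{equation}
 By cyclic invariance, $f$ has the same degree $m$ in each of its variables.
 The coefficient of $z_0^{m+1}$ in \eqref{eq:second_moment} comes only from $a=\pm1$, and gives
 \[
  f^{\mathrm{top}}(z_1,\dots,z_r)=f^{\mathrm{top}}(z_2,\dots,z_{r+1}).
 \]
 Thus $f^{\mathrm{top}}$ does not depend on its last variable.
 By Lemma~\ref{lem:primitive}~(2), we have $r=1$ and $f=c(x_1-x_0)^m$ with $c\ne0$ and $m\ge2$ even.
 At $(z_0,z_1,z_2)=(0,1,2)$, equation \eqref{eq:second_moment} now reads $c(2^{m+1}-2)=0$, a contradiction.
\end{proof}

\subsection{Values of a functional on products}
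Let $u$ be a functional of depth $d$.
For $a\in\cG$, let $a\cdot u$ denote the linear map $b\mapsto u(ab)$.
For $1\le j\le d-1$, put
\[
 \Phi_j^u=\Phi(x_0,\dots,x_j)\cdot u,\qquad K_j^u=K(x_0,\dots,x_j)\cdot u.
\]
These are polynomials in $x_0,\dots,x_j$ whose coefficients are functionals of depth $d-j$.
We give the zero polynomial degree $-\infty$.
By \eqref{eq:K},
\begin{equation}\label{eq:KPhi}
 \deg_{x_0}\bigl(K_j^u-(x_0-x_j)\Phi_j^u\bigr)\le\max_{0<i<j}\deg_{x_0}\Phi_i^u,
\end{equation}
where the maximum of the empty set is $-\infty$.

Both parts of the main theorem will be deduced from the following proposition.

\begin{prop}\label{prop:key}
 Let $u$ be a functional of depth $d$ that annihilates $\cW$, and let $1\le j\le d-1$.
 Let $v$ be the coefficient in $K_j^u$ of a monomial $x_0^{a_0}\dotsm x_{j-1}^{a_{j-1}}x_j^n$ such that
 \[
  a_0\ge1\qquad\text{and}\qquad a_0>\deg_{x_0}K_i^u\quad\text{for }0<i<j.
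 \]
 If $Z$ is a set of $d-j+2$ variables, then
 \[
  \sum_{t\in Z}t^mv(H_t^Z)=0\qquad\text{for }0\le m\le n.
 \]
 In particular, if $n>d-j$, then $v$ annihilates $\cW$.
\end{prop}

\begin{proof}
 Apply $u$ to Proposition~\ref{prop:identity}.
 The first term vanishes by Proposition~\ref{prop:Q}~(2), and so
 \begin{equation}\label{eq:relation}
  \sum_{i=1}^{d}u\Bigl(\bigl(K(x_0,\dots,x_i)-K(x_0,\dots,x_{i-1},t)\bigr)Q(t;x_i,\dots,x_d)\Bigr)
 \end{equation}
 does not depend on $x_0$.
 Multiply \eqref{eq:relation} by $\ad(x_{j+1},\dots,x_d)X_t$ and sum over all permutations of the variables $x_{j+1},\dots,x_d,t$.
 The result still does not depend on $x_0$.
 We examine the contribution of each $i$.

 If $i<j$, then the contribution has degree less than $a_0$ in $x_0$.

 If $i>j$, then we group together the permutations that put the same variables in the positions $j+1,\dots,i-1$.
 After renaming, we may call these variables $x_{j+1},\dots,x_{i-1}$.
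 Apply Lemma~\ref{lem:cancel} to the set of the remaining $d-i+2$ permuted variables, with $\phi(z)=K(x_0,\dots,x_{i-1},z)$.
 The group contributes
 \[
  \ad(x_{j+1},\dots,x_{i-1})\,u\Bigl(\sum_y[X_y,L_y]\Bigr)=0.
 \]

 If $i=j$, then Lemma~\ref{lem:cancel} with $Z=\{x_j,\dots,x_d,t\}$ and $y=x_j$ shows that the contribution is
 \[
  -\partial_{x_j}\sum_{z\in Z}u\bigl(K(x_0,\dots,x_{j-1},z)H_z^Z\bigr).
 \]

 Now take the coefficient of $x_0^{a_0}\dotsm x_{j-1}^{a_{j-1}}$.
 Since the operator $\partial_{x_j}$ on cyclic words is injective, we obtain
 \[
  \sum_{l\ge0}\sum_{z\in Z}z^lv_l(H_z^Z)=0,
 \]
 where $v_l$ is the coefficient of $x_0^{a_0}\dotsm x_{j-1}^{a_{j-1}}x_j^l$ in $K_j^u$.
 As $v=v_n$, the first assertion follows from Lemma~\ref{lem:separate}.

 If $n>d-j$, then the equations for $m=0,\dots,d-j+1$ form a nonsingular Vandermonde system in the $d-j+2$ unknowns $v(H_t^Z)$.
 These therefore vanish, and $v$ annihilates $\cW$ by Proposition~\ref{prop:Q}~(2).
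\end{proof}

\subsection{Bounds for degrees}
Throughout this subsection, let $d\ge2$, and let $\cJ$ be a bigraded ideal of $\cG$ such that
\begin{equation}\label{eq:hypothesis}
 \cG_{k,r}=\cW_{k,r}+\cJ_{k,r}\qquad\text{for }1\le r<d\text{ and all }k.
\end{equation}
Let $u$ be a functional of depth $d$ that annihilates $\cW+\cJ$.

\begin{lem}\label{lem:partial_degree}
 We have $\deg_{x_0}\Phi_j^u\le dj^2$ for $1\le j\le d-1$.
\end{lem}

\begin{proof}
 Write $m_j=\deg_{x_0}\Phi_j^u$ and argue by induction on $j$.
 Put $M=0$ if $j=1$, and $M=d((j-1)^2+1)$ if $j\ge2$.
 For $0<i<j$, the induction hypothesis and \eqref{eq:KPhi} give
 \[
  m_i\le M,\qquad m_i+m_{j-i}\le M,\qquad \deg_{x_0}K_i^u\le M.
 \]

 Consider a monomial with exponent greater than $M$ in $x_0$ and greater than $d-j$ in $x_j$.
 Its coefficient in $K_j^u$ annihilates $\cW$ by Proposition~\ref{prop:key}, and annihilates $\cJ$ because $\cJ$ is an ideal.
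 This coefficient has depth $d-j$, so it is zero by \eqref{eq:hypothesis}.
 By \eqref{eq:KPhi}, no such monomial occurs in $(x_0-x_j)\Phi_j^u$ either.

 Next let $1\le l\le j$, and use \eqref{eq:move} with $t=x_0$ and $y=x_l$.
 It expresses $\Phi_j^u$ as a signed sum of two kinds of terms.
 Those with $\bs{b}''=\emptyset$ are copies of $\Phi_j^u$ with first variable $x_0$ and last variable $x_l$.
 The others have the form $(\Phi(x_0,\bs{c},x_l)\Phi(x_0,\bs{b}''))\cdot u$ with $0<i=\ell(\bs{b}'')<j$.
 The polynomial $(\Phi(s,\bs{c},x_l)\Phi(s',\bs{b}''))\cdot u$ has degree at most $m_{j-i}$ in $s$ and at most $m_i$ in $s'$, so terms of the second kind have degree at most $M$ in $x_0$.
 Consequently, in $(x_0-x_l)\Phi_j^u$ the coefficient of $x_0^p$ has degree at most $d-j$ in $x_l$ whenever $p\ge M+2$.

 Now write
 \[
  g=(x_0-x_1)\dotsm(x_0-x_j)\Phi_j^u=\sum_{p\ge0}g_p(x_1,\dots,x_j)x_0^p.
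 \]
 For each $l$, the product of the $j-1$ linear factors other than $x_0-x_l$ does not involve $x_l$.
 Hence $g_{M+j+1}$ has degree at most $d-j$ in every variable, and total degree at most $j(d-j)$.
 Since $g$ is translation invariant, we have
 \[
  (p+1)g_{p+1}=-\Bigl(\frac{\partial}{\partial x_1}+\dots+\frac{\partial}{\partial x_j}\Bigr)g_p.
 \]
 It follows that $g_p=0$ for $p>M+j+1+j(d-j)$, and therefore
 \[
  m_j\le M+1+j(d-j).
 \]
 For $j=1$ the right-hand side is $d$.
 For $j\ge2$ it is $dj^2-d(j-2)-(j^2-1)\le dj^2$.
\end{proof}

\begin{lem}\label{lem:total_degree}
 If $1\le j\le d-1$ and $u(\cG_{w,j}\,\cG)\ne0$, then $w\le dj^3+j$.
\end{lem}

\begin{proof}
 We again use induction on $j$.
 Choose a bihomogeneous element $b\in\cG$ such that $v=b\cdot u$ is a nonzero functional of weight $w$ and depth $j$.

 If $v$ is not primitive, then $v(\cG_{w',i}\,\cG_{w-w',j-i})\ne0$ for some $w'$ and some $0<i<j$.
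 The induction hypothesis, applied to both factors, gives $w\le di^3+d(j-i)^3+j\le dj^3+j$.

 If $v$ is primitive, then consider $f=v(\Phi(x_0,\dots,x_j))$, which is obtained by evaluating the coefficients of $\Phi_j^u$ at $b$.
 By Lemmas~\ref{lem:partial_degree} and \ref{lem:primitive}~(1), it has degree at most $dj^2$ in each variable.
 Since $f(0,x_1,\dots,x_j)$ is nonzero and homogeneous of degree $w-j$, we obtain $w-j\le dj^3$.
\end{proof}

\subsection{Proof of our main theorem}
\begin{thm}[Main theorem]\label{thm:main}
 The following statements hold.
 \begin{enumerate}
  \item Let $d$ be a positive integer and let $\cJ$ be a bigraded ideal of $\cG$.
   If $\cG_{k,r}=\cW_{k,r}+\cJ_{k,r}$ whenever $1\le r\le d$ and $k\le r^4$, then this equality holds for $1\le r\le d$ and all $k$.
  \item We have $\fm=\cW+\fm^3$.
 \end{enumerate}
\end{thm}

\begin{proof}
 (1) By induction on $d$, we may assume \eqref{eq:hypothesis}.
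 Suppose that $\cG_{k,d}\ne\cW_{k,d}+\cJ_{k,d}$, and choose a nonzero functional $u$ of weight $k$ and depth $d$ that annihilates $\cW+\cJ$.
 It is not primitive by Lemma~\ref{lem:second_moment}.
 Hence $d\ge2$ and $u(\cG_{w,j}\,\cG_{k-w,d-j})\ne0$ for some $w$ and some $0<j<d$.
 Lemma~\ref{lem:total_degree}, applied to both factors, gives
 \[
  k\le dj^3+d(d-j)^3+d\le d\bigl((d-1)^3+2\bigr)\le d^4,
 \]
 contrary to the assumption.

 (2) Suppose that a nonzero functional $u$ of depth $d\ge1$ annihilates $\cW+\fm^3$.
 It is not primitive by Lemma~\ref{lem:second_moment}, so there is a smallest $j$ with $1\le j\le d-1$ and $\Phi_j^u\ne0$.
 By \eqref{eq:KPhi}, we have $K_i^u=0$ for $0<i<j$, and
 \[
  K_j^u=(x_0-x_j)\Phi_j^u.
 \]
 Since $u$ annihilates $\fm^3$, all coefficients of $K_j^u$ are primitive.
 Proposition~\ref{prop:key} with $m=2$ and Lemma~\ref{lem:second_moment} therefore show that no monomial divisible by $x_0x_j^2$ occurs in $K_j^u$.

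 Choose a bihomogeneous element $b$ of depth $d-j$ such that $v=b\cdot u$ is nonzero.
 Then $v$ is a primitive functional of depth $j$.
 Put $f=v(\Phi(x_0,\dots,x_j))$.
 We have just seen that $(x_0-x_j)f$ contains no monomial divisible by $x_0x_j^2$.
 By the reversal symmetry in Lemma~\ref{lem:primitive}~(1), it contains no monomial divisible by $x_0^2x_j$ either.

 It follows that $f^{\mathrm{top}}$ does not depend on $x_j$.
 Indeed, if $\deg_{x_0}f\ge1$, then we see this from the highest power of $x_0$ in $(x_0-x_j)f$.
 If $\deg_{x_0}f=0$, then $f$ is constant by cyclic invariance.
 Lemma~\ref{lem:primitive}~(2) now gives $j=1$ and $f=c(x_1-x_0)^m$ with $c\ne0$ and $m\ge2$.
 But then $(x_0-x_1)f$ contains the monomial $x_0x_1^m$, which is divisible by $x_0x_1^2$.
 This contradiction completes the proof.
\end{proof}

\end{document}
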